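\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}

\title{A short proof of the Whitney type theorem\\ for simply connected 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin showed that a simply connected 2-complex with a local dual matroid embeds in 3-space
exactly when that matroid is graphic. We give a short proof that works over every field.

A graph representing the matroid serves as gluing instructions for a 3-manifold around the
complex. The construction is the same whatever the connectivity of the link graphs, and it needs
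neither orientations nor induction.
\end{abstract}

\section{Introduction}

Whitney's criterion recognises the planar graphs as those whose bonds are the cycles of some other
graph \cite{Whitney}. Carmesin \cite{CarIV} found a counterpart one dimension higher. The purpose of
this paper is to give a short proof of his theorem.

\vspace{.3cm}

Fix a field $k$, and let $C$ be a \emph{2-complex}, by which we mean a finite 2-dimensional
simplicial complex. The elements of the \emph{dual matroid} of $C$ are the faces of $C$. Its circuits
are the minimal nonempty supports of vectors in the row space, over $k$, of the signed edge/face
incidence matrix. The name comes from the following result.

\begin{thm}[Carmesin \cite{CarIV}]\label{necessary}
If a 2-complex embeds\footnote{An \emph{embedding} is an injective continuous map. A 2-complex
cannot fill $\Sbb^3$, so it embeds in $\Sbb^3$ if and only if it embeds in $\mathbb{R}^3$.} in
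$\Sbb^3$, then its dual matroid is graphic and does not depend on $k$.
\end{thm}

For the converse one needs two further hypotheses. Given a vertex or edge $x$ of $C$, we write $F_x$
for the set of faces containing $x$. The \emph{link graph} $L(v)$ of a vertex $v$ has the edges of
$C$ at $v$ as its vertices and has edge set $F_v$; a face joins the two of its edges that contain
$v$. The dual matroid is \emph{local} if, for every vertex $v$, its restriction to $F_v$ is the dual
of the cycle matroid of $L(v)$. In other words, its circuits inside $F_v$ are exactly the bonds of
$L(v)$.

\begin{thm}[Carmesin \cite{CarIV,CarRev}]\label{main}
A simply connected 2-complex with a local dual matroid embeds in 3-space if and only if that matroid
is graphic.
\end{thm}

This is the main theorem of \cite{CarIV}, where $k=\Fbb_3$. It was extended to all fields in
\cite{CarRev}.

\vspace{.3cm}

The proof in \cite{CarIV} first orients a graph representing the matroid so that the rows of the
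incidence matrix become flows. If all link graphs are 2-connected, this gives a rotation system,
which is planar by Euler's formula, and an embedding theorem from \cite{CarII} applies. Two
inductions then deal with link graphs that have cutvertices or are disconnected. The later proof in
\cite{CarRev} takes over these inductions as well as Theorem~\ref{necessary}. In the 2-connected case
it embeds the link graphs by a refinement of Whitney's criterion, adds parallel faces, checks a parity
condition around each face, and applies a thickening theorem of Skopenkov \cite{Skopenkov}. Both
proofs rest on Perelman's solution of the Poincar\'e conjecture.

We also finish with Perelman's theorem, but everything before it is replaced by one construction,
which proves the following. Call a graph $G$ whose edges are the faces of $C$ a \emph{common dual} for
$C$ if, for every vertex $v$ of $C$, the cycles of $G$ inside $F_v$ are exactly the bonds of $L(v)$.

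\begin{thm}\label{thicken}
A connected 2-complex that has a common dual embeds in a compact connected 3-manifold with the same
fundamental group.
\end{thm}

There are two ideas in the proof. The first is to thicken each face $f$ in the direction of the edge
$f$ of $G$, so that the two sides of the face are named by the two ends of that edge. This settles all
gluings in advance, and no sign or parity condition arises. The second is that a surface is planar as
soon as its first homology is spanned by \emph{disjoint} two-sided curves; they need not be boundary
curves of the surface. This is why cutvertices in link graphs need no separate treatment.

Several ingredients have precedents. Reading the order of the faces around an edge from a cycle of
$G$ is Carmesin's idea \cite{CarIV}, and our use of Perelman's theorem follows \cite{CarII}. Building
a 3-manifold from compatible embeddings of the link graphs goes back to Neuwirth \cite{Neuwirth}; see
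also \cite{Skopenkov}. Our planarity argument is in the spirit of Lefschetz's topological proof of
Mac Lane's criterion \cite{Lefschetz}. We derive Theorem~\ref{necessary} from Alexander duality, which
Bj\"orner and Goodarzi \cite{BG} used for a similar statement about piecewise linear embeddings. No
result of these papers is assumed below. The second part of \cite{CarIV}, on split complexes and
connectivity constraints, has recently been taken further by Turner \cite{Turner} and is not our
subject.

\vspace{.3cm}

Section~\ref{sec:dual} contains the proof of Theorem~\ref{necessary}. In Section~\ref{sec:whitney} we
carry out the construction for Theorem~\ref{thicken} and deduce Theorem~\ref{main}.

Graphs may have loops and parallel edges, and we identify cycles with their edge sets. Apart from
Perelman's theorem, we use only textbook facts about graphs \cite{Diestel}, matroids \cite{Oxley} and
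topology \cite{Bredon,Hatcher}.

\section{Dual matroids}\label{sec:dual}

This section is devoted to Theorem~\ref{necessary}. Here homology and cohomology have coefficients
in $k$.

Let $C$ be a 2-complex with set of faces $F$. The rows of its edge/face incidence matrix are the
coboundaries of the edges. So if $W$ denotes the row space, then $H^2(C)=k^F/W$. We write $[f]$ for
the class of the unit vector at the face $f$. A linear relation between these classes is the same
thing as a vector of $W$, which gives the following.

\begin{obs}\label{vectors}
The circuits of the dual matroid are the minimal sets of faces $f$ whose classes $[f]\in H^2(C)$ are
linearly dependent. \qed
\end{obs}

We use Alexander duality in the following form, which holds for all topological embeddings
\cite[Section VI.8]{Bredon}.

\begin{fact}\label{alexander}
Let $C$ be a 2-complex embedded in $\Sbb^3$, and let $C'$ be a nonempty subcomplex. There are
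isomorphisms $H^2(C)\cong\tilde H_0(\Sbb^3\sm C)$ and $H^2(C')\cong\tilde H_0(\Sbb^3\sm C')$, the first
independent of $C'$, which turn the restriction map $H^2(C)\to H^2(C')$ into the map induced by the
inclusion $\Sbb^3\sm C\se\Sbb^3\sm C'$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Let $C$ be embedded in $\Sbb^3$, and let $U$ be the set of components of $\Sbb^3\sm C$. By
Fact~\ref{alexander} we may identify $H^2(C)$ with $\tilde H_0(\Sbb^3\sm C)$, the space of formal linear
combinations of elements of $U$ whose coefficients sum to zero.

Given a face $f$, delete its interior from $C$ to obtain a subcomplex $C'$. The kernel of
$H^2(C)\to H^2(C')$ is spanned by $[f]$. By Fact~\ref{alexander}, it is also spanned by the differences
$u-u'$ of those $u,u'\in U$ that lie in a common component of $\Sbb^3\sm C'$. So either there is no such
pair with $u\neq u'$, and $[f]=0$; or there is exactly one, and $[f]$ is a nonzero multiple of $u-u'$.

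Define a graph $G$ on $U$ by making $f$ a loop at an arbitrary vertex in the first case, and an edge
between $u$ and $u'$ in the second. This definition does not involve $k$. Up to nonzero factors, the
vectors $[f]$ are the columns of the signed vertex/edge incidence matrix of $G$. The minimal dependent
sets of these columns are the cycles of $G$ \cite[Section 5.1]{Oxley}. By Observation~\ref{vectors},
the dual matroid of $C$ is the cycle matroid of $G$.
\end{proof}

\section{A Whitney type theorem}\label{sec:whitney}

We now turn to Theorems~\ref{thicken} and~\ref{main}. From here on, homology, cohomology, cycle spaces
and cut spaces are taken over $\Fbb_2$, whatever the field $k$ is.

Let $C$ be a connected 2-complex with a common dual $G$. For a vertex $v$ of $C$, let $G_v$ be the
subgraph of $G$ with all its vertices and with edge set $F_v$. For a vertex $u$ of $G$, let
$\delta_v(u)$ be the set of edges of $G_v$ that have exactly one end at $u$.

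\begin{lem}\label{spaces}
\leavevmode
\begin{enumerate}
\item[(a)] For every edge $e$ of $C$, the set $F_e$ is a disjoint union of cycles of $G$.
\item[(b)] For every vertex $v$ of $C$, the sets $\delta_v(u)$ with $u\in V(G)$ span the cycle space
of $L(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is an endvertex of $e$, then $F_e$ is the cut of $L(v)$ around the vertex $e$. Every cut is a
disjoint union of bonds, and the bonds of $L(v)$ are cycles of $G$. This gives (a).

The cut space of $L(v)$ is the cycle space of $G_v$. Taking orthogonal complements, the cycle space of
$L(v)$ is the cut space of $G_v$, which is spanned by the sets $\delta_v(u)$. This gives (b).
\end{proof}

\subsection{Thickening the link graphs}

For each face $f$ take a closed interval $J_f$, and label its two endpoints with the two ends of the
edge $f$ of $G$. If $f$ is a loop, the two labels are equal.

For each edge $e$ of $C$ take a round disc $D_e$, and fix a partition of $F_e$ into cycles of $G$, using
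Lemma~\ref{spaces}(a). Reserve disjoint stretches of $\partial D_e$, one for each of these cycles. If
such a cycle runs through $u_0f_1u_1\dots f_nu_n$ with $u_n=u_0$, place disjoint copies of
$J_{f_1},\dots,J_{f_n}$ in its stretch, in clockwise order, so that $J_{f_i}$ runs clockwise from the
label $u_{i-1}$ to the label $u_i$. We call the convex hull of these $n$ arcs a \emph{polygon}; see
Figure~\ref{fig:disc}.

The polygons in $D_e$ are disjoint discs. The boundary of each alternates between arcs $J_f$ and
chords of $D_e$, and \emph{the two endpoints of each of these chords have the same label}.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=2]
\fill[black!12] (70:1) arc (70:90:1) -- (170:1) arc (170:190:1) -- (270:1) arc (270:290:1) -- cycle;
\fill[black!12] (-40:1) arc (-40:40:1) -- cycle;
\draw (0,0) circle (1);
\draw[line width=2.2pt] (70:1) arc (70:90:1);
\draw[line width=2.2pt] (170:1) arc (170:190:1);
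\draw[line width=2.2pt] (270:1) arc (270:290:1);
\draw[line width=2.2pt] (-40:1) arc (-40:40:1);
\draw[dashed] (90:1)--(170:1) (190:1)--(270:1) (290:1)--(70:1) (40:1)--(-40:1);
\node at (280:1.2) {$J_{f_1}$};
\node at (180:1.22) {$J_{f_2}$};
\node at (80:1.2) {$J_{f_3}$};
\node at (0:1.2) {$J_{g}$};
\node at (0:0.2) {$u_0$};
\node at (230:0.6) {$u_1$};
\node at (130:0.6) {$u_2$};
\node at (0:0.65) {$u$};
\end{tikzpicture}
\caption{The disc $D_e$ when $F_e$ consists of a triangle $u_0f_1u_1f_2u_2f_3u_0$ of $G$ and a loop $g$
at a vertex $u$. The polygons are grey, and each chord is shown with the label of its endpoints.}
\label{fig:disc}
\end{figure}

For each vertex $v$ of $C$ we build a compact surface $R_v$. Take a copy of $D_e$ for every edge $e$ at
$v$, and a \emph{band} $J_f\times[0,1]$ for every face $f$ at $v$. If $e$ and $e'$ are the two edges of
$f$ at $v$, glue one end of the band to the arc $J_f$ of $D_e$ and the other end to the arc $J_f$ of
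$D_{e'}$, both times by the identity map of $J_f$.

The graph $L(v)$ is drawn in $R_v$ as follows. Its vertex $e$ is the centre of $D_e$. Its edge $f$
follows the radius of $D_e$ to the midpoint of $J_f$, then the middle line of the band, and then a
radius of $D_{e'}$. The surface deformation retracts onto this drawing, so $H_1(R_v)$ is the cycle
space of $L(v)$. The class of a closed curve is the set of faces whose bands it runs along an odd
number of times.

\begin{lem}\label{planar}
The surface $R_v$ embeds in $\Sbb^2$.
\end{lem}

\begin{proof}
The polygons and the bands together form a compact surface $P\se R_v$. Its boundary consists of the
chords and of the \emph{sides} $\{p\}\times[0,1]$ of the bands, where $p$ is an endpoint of some $J_f$.
Each chord and each side joins two points with the same label. Hence each boundary curve of $P$ carries
a single label.

The curves with label $u$ together run along the band of $f$ once for each end of $f$ at $u$. So their
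classes in $H_1(R_v)$ sum to $\delta_v(u)$. By Lemma~\ref{spaces}(b), the boundary curves of $P$ span
$H_1(R_v)$.

Any two boundary curves of $P$, equal or not, become disjoint when we push them into a collar of
$\partial P$ to different depths. So the mod~2 intersection form vanishes on a spanning set of
$H_1(R_v)$, and by bilinearity it vanishes identically. Thus $R_v$ contains neither a M\"obius band nor
a torus with a hole, since each of these contains two closed curves that cross exactly once. Every
component of $R_v$ has nonempty boundary, so by the classification of surfaces it is a disc with holes.
We place these components side by side in $\Sbb^2$.
\end{proof}

\begin{rem}
If $L(v)$ is 2-connected, then each of its discs contains a single polygon, and $P$ is just a slightly
smaller copy of $R_v$. In general $P$ may have more components than $R_v$, and its boundary curves may
cut across the discs. The proof does not distinguish these cases.
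\end{rem}

\subsection{Proof of Theorem~\ref{thicken}}

For each vertex $v$ of $C$ take a round 3-ball $B_v$, and embed $R_v$ in $\partial B_v$ by
Lemma~\ref{planar}. For each edge $e=vw$, glue $B_v$ to $B_w$ along their copies of $D_e$ by the identity
map. The discs on each ball are disjoint, so the result is a compact connected 3-manifold $X$.

The three bands of a face $f$ lie in $\partial X$, where they meet end to end. All identifications
between them are the identity on $J_f$, so they form an annulus $J_f\times\Sbb^1$. The annuli of
different faces are disjoint. To each of them attach a 2-handle $J_f\times\mathbb{D}^2$, where
$\mathbb{D}^2$ is a disc with boundary $\Sbb^1$. This gives a compact connected 3-manifold $N$.

To find $C$ in $N$, take in each ball $B_v$ the cone from its centre over the drawing of $L(v)$. The
centre is the vertex $v$. For $e=vw$, the segments from the centres of $B_v$ and $B_w$ to the centre of
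$D_e$ form the edge $e$. For a face $f$, the cones over the edge $f$ in its three link graphs fit
together along radii of the discs. They form an annulus $A_f$ between the boundary triangle of $f$ and
the middle circle of $J_f\times\Sbb^1$. The core disc of the 2-handle completes $A_f$ to the face $f$.
The interiors of these faces are disjoint from each other and from the edges, so $C$ is embedded in $N$.

Finally, $X$ consists of balls glued along discs in the pattern of the 1-skeleton of $C$, and it
deformation retracts onto that 1-skeleton. The handle of $f$ is attached along a circle that is
homotopic in $X$, through $A_f$, to the boundary of $f$. By van Kampen's theorem,
$\pi_1(N)\cong\pi_1(C)$. \qed

\subsection{Proof of Theorem~\ref{main}}

Let $C$ be a simply connected 2-complex whose dual matroid $M$ is local. If $C$ embeds in 3-space, then
$M$ is graphic by Theorem~\ref{necessary}.

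Conversely, suppose that $M$ is the cycle matroid of a graph $G$. Locality says precisely that $G$ is a
common dual for $C$. So by Theorem~\ref{thicken}, the complex $C$ embeds in a compact simply connected
3-manifold $N$. Lefschetz duality \cite[Theorem 3.43]{Hatcher} gives
$H_2(N,\partial N)\cong H^1(N)=0$, and the exact sequence
\[
H_2(N,\partial N)\longrightarrow H_1(\partial N)\longrightarrow H_1(N)=0
\]
shows that $H_1(\partial N)=0$. Hence every component of $\partial N$ is a 2-sphere. Gluing a ball to
each of them yields a closed simply connected 3-manifold that contains $C$. By Perelman's theorem
\cite{Perelman,MorganTian}, every such manifold is homeomorphic to $\Sbb^3$. \qed

\end{document}
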